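\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Rees}{\operatorname{Rees}}
\newcommand{\VG}{\operatorname{VG}}
\newcommand{\GR}{\operatorname{GR}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Sep}{\operatorname{Sep}}
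\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Residues, cubes of topes, and the Heaviside filtration}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
Dorpalen-Barry, Proudfoot, and Wang proved two theorems about the Heaviside filtration. For a real hyperplane arrangement together with a convex open set, its Rees algebra is an integral equivariant cohomology ring. For any conditional oriented matroid, its Rees algebra has a presentation in terms of circuits. We give short proofs of both theorems in their full generality. The first follows from a single induction on a residue map. For the second, we use the covector axioms to attach a cube of topes to each no-broken-circuit set, and we observe that alternating sums over these cubes pair triangularly with the Heaviside monomials.
\end{quote}}

\section{Introduction}
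The integer valued functions on the chambers of a real hyperplane arrangement are polynomials in the indicator functions of half spaces, and are therefore filtered by degree. This filtration goes back to Varchenko and Gelfand \cite{VG}. It has a topological side, developed by Moseley \cite{Mos}, and a combinatorial side, developed by Gelfand and Rybnikov \cite{GR} and by Cordovil \cite{Cor}.

Building on \cite{DB}, Dorpalen-Barry, Proudfoot, and Wang \cite{DPW} extended the topology to arrangements restricted to a convex open set, and the combinatorics to the conditional oriented matroids of Bandelt, Chepoi, and Knauer \cite{BCK}. Our purpose is to reprove their two main results, which appear below as Theorems \ref{cohomology} and \ref{presentations}. Beyond the formal properties of singular cohomology, we assume only the Thom isomorphism and the Gysin sequence. The combinatorial proof assumes nothing but the definitions.

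\subsection{Topology}
Fix a finite set $\cA$ of affine hyperplanes in a finite dimensional real vector space $V$, and a convex open set $\cK\subset V$. For each $H\in\cA$, choose an affine function $\ell_H$ with zero set $H$, and let $H^{\pm}$ be the half space on which $\pm\ell_H>0$. The {\bf Varchenko--Gelfand ring} $\VG(\cA,\cK)$ consists of the locally constant $\Z$-valued functions on
$$M_1(\cA,\cK):=\cK\setminus\bigcup_{H\in\cA}H.$$
The {\bf Heaviside functions} $h_H^\pm$ are the indicator functions of the half spaces $H^\pm$. Let $F_k$ be the span of the products of at most $k$ of them. Each component of $M_1(\cA,\cK)$ is an intersection of $\cK$ with half spaces, so this {\bf Heaviside filtration} is exhaustive.

A ring $P$ with an exhaustive multiplicative filtration $F_0\subset F_1\subset\cdots$ has an {\bf associated graded} $\gr P:=\bigoplus F_k/F_{k-1}$ and a {\bf Rees algebra} $\Rees P:=\bigoplus u^kF_k\subset P[u]$. They satisfy
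\begin{equation}\label{specialize}
\Rees P/\langle u-1\rangle\cong P\qquad\text{and}\qquad \Rees P/\langle u\rangle\cong\gr P.
\end{equation}
We put $u$ and $F_1/F_0$ in degree 2. For a Heaviside filtration, $\Rees P$ is the $\Z[u]$-subalgebra of $P[u]$ generated by the elements $uh$, where $h$ is a Heaviside function.

The circle $T:=U(1)$ acts on $\R^3=\R\times\C$, and on $V\otimes\R^3=V\times(V\otimes\C)$, by scaling the second factor. Writing $d\ell_H$ for the complexified linear part of $\ell_H$, we have equivariant maps
$$g_H:V\otimes\R^3\to\R^3,\qquad g_H(x,z):=\big(\ell_H(x),\,d\ell_H(z)\big).$$
Set $H\otimes\R^3:=g_H^{-1}(0)$ and
$$M_3(\cA,\cK):=\big(\cK\times(V\otimes\C)\big)\setminus\bigcup_{H\in\cA}H\otimes\R^3.$$
The fixed locus of this $T$-space is $M_1(\cA,\cK)$.

\begin{theorem}[{\cite[Theorem 1.1]{DPW}}]\label{cohomology}
There are canonical ring isomorphisms
\begin{align*}
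\VG(\cA,\cK)&\cong \HH^*(M_3(\cA,\cK)^T;\Z),\\
\gr\VG(\cA,\cK)&\cong \HH^*(M_3(\cA,\cK);\Z),\\
\Rees\VG(\cA,\cK)&\cong \HH^*_T(M_3(\cA,\cK);\Z).
\end{align*}
The second respects the gradings, and the third respects the gradings and the $\Z[u]$-algebra structures.
\end{theorem}

\begin{remark}
The proof in \cite{DPW} starts from the generators of $\HH^*(M_3(\cA,V))$ found by de Longueville and Schultz \cite{dLS} and by Moseley \cite{Mos}. It transports them to $M_3(\cA,\cK)$ by deletion and restriction, and then applies the Leray--Hirsch theorem and an integral localization theorem. We also use the deletion and restriction sequence, which is classical \cite[Chapter 5]{OT} and was applied to $M_3(\cA,V)$ in \cite[Section 3]{Mos}. The difference is that we run the induction in equivariant cohomology, where it yields both the generators and the injectivity of restriction to the fixed locus. This removes the need for the other ingredients just listed.
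\end{remark}

\subsection{Combinatorics}
A {\bf signed set} on a finite set $\cI$ is a vector $X\in\{+,-,0\}^{\cI}$. We write $X^\pm:=\{i\mid X_i=\pm\}$, and call $\underline X:=X^+\cup X^-$ the {\bf support} of $X$. The {\bf composition} $X\circ Y$ agrees with $X$ on $\underline X$ and with $Y$ elsewhere, and $\Sep(X,Y):=\{i\mid X_i=-Y_i\neq0\}$. A {\bf conditional oriented matroid} is a possibly empty set $\cL$ of signed sets, its {\bf covectors}, subject to two axioms.
\begin{itemize}
\item[(FS)] For all $X,Y\in\cL$, we have $X\circ-Y\in\cL$.
\item[(SE)] For all $X,Y\in\cL$ and $i\in\Sep(X,Y)$, some $Z\in\cL$ vanishes at $i$ and agrees with $X\circ Y$ outside of $\Sep(X,Y)$.
\end{itemize}
Since $X\circ Y=X\circ-(X\circ-Y)$, the first axiom gives
\begin{equation}\label{both signs}
X\circ Y\in\cL\quad\text{and}\quad X\circ-Y\in\cL\qquad\text{for all }X,Y\in\cL.
\end{equation}

Let $\cT$ be the set of covectors with support $\cI$, which we call {\bf topes}. The {\bf Gelfand--Rybnikov ring} $\GR(\cL)$ consists of all functions $\cT\to\Z$. Its Heaviside functions $h_i^\pm$ are the indicator functions of the conditions $X_i=\pm$, and they define an exhaustive filtration as before. The motivating example is the set of sign vectors of the points of $\cK$ with respect to $\cA$, for which $\GR(\cL)=\VG(\cA,\cK)$.

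Say that $Y$ {\bf extends} $X$ if $X\circ Y=Y$, that is, if $Y$ agrees with $X$ on $\underline X$. Call $X$ {\bf forbidden} if no covector extends it. A {\bf circuit} is a forbidden signed set whose support is minimal among the supports of forbidden signed sets, and $\cC$ denotes the set of circuits. Let
$$R:=\Z[u,e_i^+,e_i^-]_{i\in\cI}\big/\big\langle e_i^+e_i^-,\ e_i^++e_i^--u\mid i\in\cI\big\rangle,$$
with every variable in degree 2. A signed set $X$ determines two elements of $R$,
$$e_X:=\prod_{i\in X^+}e_i^+\prod_{i\in X^-}(-e_i^-)\qquad\text{and}\qquad f_X:=\frac{e_X-e_{-X}}{u}.$$
Define $I_\cL:=\langle e_X\mid X\in\cC\rangle$ and $J_\cL:=\langle f_X\mid \pm X\in\cC\rangle$. For $m=0,1$, write $I_{\cL,m}$ and $J_{\cL,m}$ for their images in $R_m:=R/\langle u-m\rangle$.

\begin{theorem}[{\cite[Theorem 1.6]{DPW}}]\label{presentations}
For every conditional oriented matroid $\cL$, the assignment $e_i^\pm\mapsto uh_i^\pm$ and its specializations at $u=1$ and $u=0$ induce isomorphisms
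\begin{align*}
R_1/(I_{\cL,1}+J_{\cL,1})&\cong\GR(\cL),\\
R_0/(I_{\cL,0}+J_{\cL,0})&\cong\gr\GR(\cL),\\
R/(I_\cL+J_\cL)&\cong\Rees\GR(\cL).
\end{align*}
\end{theorem}

\begin{remark}
As in \cite{DPW}, it is easy to check that the relations hold and that the no-broken-circuit monomials span the quotient. The difficulty is their linear independence. In \cite{DPW}, this is deduced from the fact that there are as many no-broken-circuit sets as topes. That count requires a theory of circuits under deletion and contraction, along with reductions to the theory of oriented matroids, and later work \cite{Rho} quotes it from there. We prove the independence directly, using neither minors nor any results about matroids. The count then comes out as a consequence (Remark \ref{count}).
\end{remark}

\begin{remark}
Our alternating sums are versions of the flag cochains of Varchenko and Gelfand \cite{VG}; see Shaw and Yuen \cite{SY} for the oriented matroid case and its history. The idea of testing no-broken-circuit monomials against flags also underlies the iterated residues of Szenes \cite{Sze} and of Cordovil and Forge \cite{CF}. The triangularity argument is akin to the link between order shattering and lexicographic standard monomials \cite{ARS}. Our contribution is to show that suitable cubes can be built for any conditional oriented matroid in a few lines from (FS) and (SE).
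\end{remark}

\section{Background on equivariant cohomology}
This section records two standard lemmas for use in Section \ref{sec:top}. All cohomology has integer coefficients. For a $T$-space $M$, we put $M_T:=(M\times S^\infty)/T$ and $\HH_T^*(M):=\HH^*(M_T)$, which is an algebra over $\HH^*_T(\mathrm{pt})=\Z[u]$.

\begin{lemma}\label{gysin}
If multiplication by $u$ is injective on $\HH_T^*(M)$, then the forgetful map induces an isomorphism $\HH_T^*(M)/\langle u\rangle\cong\HH^*(M)$.
\end{lemma}

\begin{proof}
The circle bundle $M\times S^\infty\to M_T$ has Euler class $\pm u$, and its total space is homotopy equivalent to $M$. The lemma follows from its Gysin sequence \cite[\S12]{MS}
$$\HH_T^{k-2}(M)\xrightarrow{\ u\ }\HH_T^k(M)\longrightarrow\HH^k(M)\longrightarrow\HH_T^{k-1}(M)\xrightarrow{\ u\ }\HH_T^{k+1}(M).\qedhere$$
\end{proof}

We apply the Thom isomorphism theorem \cite[\S10]{MS} to the orientable vector bundles $(B\times\R^3)_T\to B_T$. It says that $\HH_T^3(\R^3,\R^3\setminus0)\cong\Z$, and that multiplication by the pullback of either generator is an isomorphism
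\begin{equation}\label{thom}
\HH_T^{k}(B)\xrightarrow{\ \sim\ }\HH_T^{k+3}\big(B\times\R^3,\,B\times(\R^3\setminus0)\big)
\end{equation}
for any $T$-manifold $B$. We write $\delta$ for the connecting map of a pair.

\begin{lemma}\label{sphere}
There is a unique class $e\in\HH_T^2(\R^3\setminus0)$ that restricts to $u$ at the fixed point $(1,0)$ and to $0$ at the fixed point $(-1,0)$. The class $\theta:=\delta e$ generates $\HH_T^3(\R^3,\R^3\setminus0)$.
\end{lemma}

\begin{proof}
Cover $\R^3\setminus0$ by the complements of the two closed rays $\R_{\le0}\times0$ and $\R_{\geq0}\times0$. These sets contract equivariantly to $(1,0)$ and $(-1,0)$. Their intersection retracts to a free orbit, so its equivariant cohomology vanishes in positive degree. By Mayer--Vietoris, restriction to the two points is an isomorphism $\HH_T^2(\R^3\setminus0)\cong\Z u\oplus\Z u$. This defines $e$ and shows that $\{u,e\}$ is a basis. The map $\delta$ kills $u$, and it is onto because $\HH_T^3(\R^3)=0$.
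\end{proof}

\section{Proof of Theorem \ref{cohomology}}\label{sec:top}
The theorem will follow quickly from Proposition \ref{induction}, which we state first. Write $M:=M_3(\cA,\cK)$. The components of $M^T$ are convex, so
$$\HH^*(M^T)=\VG(\cA,\cK)\qquad\text{and}\qquad\HH^*_T(M^T)=\VG(\cA,\cK)[u].$$
For $\alpha\in\HH_T^*(M)$ and $x\in M^T$, let $\alpha(x)\in\Z[u]$ be the restriction of $\alpha$ to $x$. The restriction map
$$\psi:\HH_T^*(M)\to\VG(\cA,\cK)[u]$$
takes $\alpha$ to the locally constant function $x\mapsto\alpha(x)$. In particular, it takes the class $e_H:=g_H^*e\in\HH_T^2(M)$ to $uh_H^+$.

\begin{proposition}\label{induction}
The classes $e_H$ generate $\HH_T^*(M)$ over $\Z[u]$ as an algebra, and $\psi$ is injective.
\end{proposition}

Given $H\in\cA$, move the origin of $V$ onto $H$ and set
$$M':=M_3(\cA\setminus\{H\},\cK)\qquad\text{and}\qquad M'':=M'\setminus M=M'\cap(H\otimes\R^3).$$
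Then $M''=M_3(\cA'',\cK\cap H)$, where $\cA''$ is the arrangement in $H$ formed by the nonempty intersections $J\cap H$ with $J\in\cA\setminus\{H\}$.

\begin{lemma}\label{residue}
There is a homomorphism $\res:\HH_T^*(M)\to\HH_T^{*-2}(M'')$ whose kernel is the image of $\HH_T^*(M')$, and which satisfies $\res(e_H\cdot b|_M)=b|_{M''}$ for all $b\in\HH_T^*(M')$.
\end{lemma}

\begin{proof}
A splitting $V=H\oplus\R$ identifies $V\otimes\R^3$ with $(H\otimes\R^3)\times\R^3$ in such a way that $g_H$ is the second projection. Since $M'$ is open, $M''$ has a tubular neighborhood
$$N=\{(p,v)\in M''\times\R^3\mid |v|<r(p)\}\subset M'$$
for some positive, continuous, invariant function $r$. Let $\pi:N\to M''$ be the projection. By excision and \eqref{thom}, the map $c\mapsto g_H^*\theta\cdot\pi^*c$ defines an isomorphism
$$\Theta:\HH_T^{*-2}(M'')\xrightarrow{\ \sim\ }\HH_T^{*+1}(N,N\setminus M'')\cong\HH_T^{*+1}(M',M).$$
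Put $\res:=\Theta^{-1}\circ\delta$. The exact sequence of $(M',M)$ identifies its kernel. For $b\in\HH_T^*(M')$, we have $b|_N=\pi^*(b|_{M''})$, and therefore
$$\delta(e_H\cdot b|_M)=\delta(e_H)\cdot b=g_H^*\theta\cdot b=\Theta(b|_{M''}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{induction}]
We induct on $|\cA|$, allowing $V$, $\cK$, and the functions $\ell_H$ to vary. If $\cA$ is empty, then $M$ deformation retracts equivariantly onto $M^T=\cK$, which is convex or empty, and both claims are clear. Otherwise, choose $H\in\cA$, so that the proposition holds for $M'$ and $M''$.

We may take the defining functions of $\cA''$ to be restrictions of functions $\ell_J$ with $J\neq H$. The generators of $\HH_T^*(M'')$ then extend to $M'$, so $\HH_T^*(M')\to\HH_T^*(M'')$ is onto. Given $\alpha\in\HH_T^*(M)$, choose $b\in\HH_T^*(M')$ with $b|_{M''}=\res\alpha$. By Lemma \ref{residue}, there is a class $a\in\HH_T^*(M')$ such that
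$$\alpha=a|_M+e_H\cdot b|_M.$$
As $a$ and $b$ are polynomials in $u$ and the classes $e_J$ with $J\neq H$, this proves the first claim.

Now suppose that $\psi(\alpha)=0$, and let $x\in(M'')^T$. The component of $(M')^T$ containing $x$ is open in $V$, so it contains points $x^+\in H^+$ and $x^-\in H^-$. Both $a$ and $b$ are constant on this component, hence
$$0=\alpha(x^+)-\alpha(x^-)=u\,b(x).$$
Thus $b$ vanishes at every fixed point of $M''$, and injectivity for $M''$ gives $\res\alpha=b|_{M''}=0$. It follows that $\alpha=c|_M$ for some $c\in\HH_T^*(M')$. The class $c$ vanishes at every point of $M^T$, which is dense in $(M')^T$. Injectivity for $M'$ gives $c=0$, so $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cohomology}]
The first isomorphism was noted at the start of this section. By Proposition \ref{induction}, $\psi$ identifies $\HH_T^*(M)$ with the $\Z[u]$-subalgebra of $\VG(\cA,\cK)[u]$ generated by the elements $uh_H^+$. Since $uh_H^-=u-uh_H^+$, this subalgebra is $\Rees\VG(\cA,\cK)$, and we have the third isomorphism. Multiplication by $u$ is injective on the Rees algebra, so Lemma \ref{gysin} and \eqref{specialize} give the second. None of these maps depends on the choice of the functions $\ell_H$.
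\end{proof}

\section{Conditional oriented matroids}\label{sec:com}
This section is devoted to Proposition \ref{independent}, which contains all of the difficulty of Theorem \ref{presentations}. Let $\cL$ be a conditional oriented matroid on $\cI=\{1,\ldots,n\}$. For a nonzero signed set $X$, write $\mathring X$ for $\underline X$ with its smallest element removed. Following \cite{DPW}, a set $S\subset\cI$ is an {\bf NBC set} if it contains neither the support of a circuit nor a set $\mathring X$ with $X\neq0$ and $\pm X\in\cC$. Let $\cN$ be the collection of NBC sets. For any $S\subset\cI$, define
$$h_S:=\prod_{i\in S}h_i^+\qquad\text{and}\qquad w(S):=\sum_{i\in S}2^i.$$
Distinct sets have distinct {\bf weights} $w$, and the heavier of two sets is the one containing the largest element of their symmetric difference.

\begin{proposition}\label{independent}
The functions $h_S$ for $S\in\cN$ are linearly independent in $\GR(\cL)$.
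\end{proposition}

\subsection{Covectors with prescribed zeros}
The first lemma is \cite[Lemma 4.13]{DPW}, for which we give a direct proof. It is our only use of (SE).

\begin{lemma}\label{free}
If $A\subset\cI$ contains the support of no circuit, then every $U\in\{+,-,0\}^A$ is the restriction of a covector.
\end{lemma}

\begin{proof}
We induct on the number of zeros of $U$. The support of any forbidden signed set contains the support of a circuit, so no signed set with support $A$ is forbidden. This settles the case where $U$ has no zeros. If $U_i=0$, then by induction there are covectors $X$ and $Y$ that agree with $U$ on $A\setminus\{i\}$ and have $X_i=+$ and $Y_i=-$. Since $\Sep(X,Y)\cap A=\{i\}$, applying (SE) at $i$ produces a covector that restricts to $U$.
\end{proof}

\begin{lemma}\label{flag}
For any $S\in\cN$ and $j\in\cI$, there is a covector that is nonzero at $j$ and zero on $A:=\{s\in S\mid s>j\}$.
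\end{lemma}

\begin{proof}
By Lemma \ref{free}, we may assume that $A\cup\{j\}$ contains the support of a circuit $X$. Since $\underline X\not\subset S$, we have $j\in\underline X$, and thus $\mathring X\subset S$. As $S$ is an NBC set, $-X$ is not a circuit. It has the same support as the circuit $X$, so it cannot be forbidden; let $W$ be a covector extending $-X$. Lemma \ref{free} provides a covector $Y$ that is zero on $A$. If $Y_j$ were also zero, the covector $Y\circ-W$ would extend $X$, which is impossible. Hence $Y_j\neq0$.
\end{proof}

\subsection{Proof of Proposition \ref{independent}}
\begin{proof}
Fix $S\in\cN$. By Lemma \ref{free}, there is a covector $Y^0$ that is zero on $S$. For each $j\in\cI$, let $Y^j$ be a covector as in Lemma \ref{flag}. Given $\eps\in\{\pm1\}^S$, put $\eps_j:=1$ for $j\notin S$, and define
$$Z(\eps):=Y^0\circ\eps_1Y^1\circ\eps_2Y^2\circ\cdots\circ\eps_nY^n.$$
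This is a covector by \eqref{both signs}, and it has two further properties.
\begin{itemize}
\item[(i)] For every $j$, the sign $Z(\eps)_j$ is nonzero and depends only on $\eps_1,\ldots,\eps_j$. This is because $Y^j_j\neq0$.
\item[(ii)] For $j\in S$, we have $Z(\eps)_j=\eps_jY_j^j$. This is because $Y^0,\ldots,Y^{j-1}$ are zero at $j$.
\end{itemize}
By (i), each $Z(\eps)$ is a tope, so we may define a linear map $\partial_S:\GR(\cL)\to\Z$ by
$$\partial_S(f):=\sum_{\eps\in\{\pm1\}^S}\Big(\prod_{s\in S}\eps_s\Big)f\big(Z(\eps)\big).$$
By (ii), $h_S(Z(\eps))$ is nonzero for exactly one $\eps$, so $\partial_S(h_S)=\pm1$.

Suppose that $w(U)<w(S)$, and let $m\in S\setminus U$ be the largest element of the symmetric difference of $U$ and $S$. Every $j\in U$ either is smaller than $m$ or lies in $S\setminus\{m\}$. In both cases, by (i) or by (ii), the sign $Z(\eps)_j$ does not depend on $\eps_m$. Hence $h_U(Z(\eps))$ does not depend on $\eps_m$, and $\partial_S(h_U)=0$.

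Now take a nontrivial linear combination of the functions in the proposition, and let $S$ be the heaviest set that appears. Then $\partial_S$ returns the coefficient of $h_S$ up to sign, so the combination is nonzero.
\end{proof}

\begin{example}
Let $\cK\subset\R^2$ be the strip $|y|<1$, and take the four lines defined by $x$, $x+y$, $y$, and $2-x$, in this order. The circuits are $\pm(+,-,+,0)$, $(-,0,0,-)$, and $(0,-,0,-)$, so
$$\cN=\{\emptyset,\,1,\,2,\,12,\,3,\,13,\,4,\,34\},$$
listed by weight. For $S=13$, we can choose
$$Y^0=(0,0,0,+),\qquad Y^1=Y^2=(+,+,0,+),\qquad Y^3=Y^4=(+,+,+,+).$$
Then $Z(\eps)=(\eps_1,\eps_1,\eps_3,+)$ runs over the four chambers that border the $x$-axis near the origin. The sum $\partial_S$ takes the value 1 on $h_{13}$ and kills the five earlier monomials. Note that $-Y^1$ is not a covector. Composing with $Y^0$ first is what allows us to use both signs.
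\end{example}

\section{Proof of Theorem \ref{presentations}}
It remains to combine Proposition \ref{independent} with the usual straightening argument, as in \cite[Section 5]{DPW}. Eliminating the variables $e_i^-$ shows that $R$ is a free $\Z[u]$-module on the monomials
$$m_S:=\prod_{i\in S}e_i^+,\qquad\text{which satisfy}\qquad m_Sm_U=u^{|S\cap U|}m_{S\cup U}.$$
Expanding $e_X=\prod_{i\in X^+}e_i^+\prod_{i\in X^-}(e_i^+-u)$ gives
\begin{equation}\label{leading}
e_X=m_{\underline X}+\cdots\qquad\text{and}\qquad f_X=\sum_{i\in\underline X}X_i\,m_{\underline X\setminus\{i\}}+\cdots,
\end{equation}
where the omitted terms are $\Z[u]$-multiples of monomials indexed by subsets of $\underline X$ with fewer elements than those displayed. Thus the heaviest term of $e_X$ is $m_{\underline X}$. If $X\neq0$, the heaviest term of $f_X$ is $\pm m_{\mathring X}$, since $\mathring X$ is the heaviest proper subset of $\underline X$.

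\begin{lemma}\label{span}
The monomials $m_S$ for $S\in\cN$ span $R/(I_\cL+J_\cL)$ over $\Z[u]$.
\end{lemma}

\begin{proof}
If $S\notin\cN$, then by \eqref{leading} there is a subset $B\subset S$ such that $m_B$ is congruent, modulo $I_\cL+J_\cL$, to a combination of monomials $m_U$ with $w(U)<w(B)$. Multiply this congruence by $m_{S\setminus B}$. Since
$$w\big(U\cup(S\setminus B)\big)\leq w(U)+w(S\setminus B)<w(S),$$
we find that $m_S$ is congruent to a combination of lighter monomials. The lemma follows by induction on the weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{presentations}]
Let $\rho:R\to\Rees\GR(\cL)$ be the surjective map of graded $\Z[u]$-algebras with $\rho(e_i^\pm)=uh_i^\pm$. No tope extends a circuit, so $\rho(e_X)=0$ for all $X\in\cC$. If $\pm X\in\cC$, then $u\rho(f_X)=\rho(e_X)-\rho(e_{-X})=0$, and hence $\rho(f_X)=0$. Thus $\rho$ factors through $R/(I_\cL+J_\cL)$.

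The induced map takes the spanning set of Lemma \ref{span} to the elements $u^{|S|}h_S$ for $S\in\cN$. These are linearly independent over $\Z[u]$ by Proposition \ref{independent}, so the induced map is injective. This proves the third isomorphism, and the first two follow from \eqref{specialize}.
\end{proof}

\begin{remark}\label{count}
The proof shows that the elements $u^{|S|}h_S$ for $S\in\cN$ form a $\Z[u]$-basis of $\Rees\GR(\cL)$. Setting $u=1$, we recover the equality $|\cN|=|\cT|$ of \cite[Proposition 4.2]{DPW}.
\end{remark}

\end{document}
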